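# Existence region of vector solitary waves in one-dimensional trapped $n$-component Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the chemical potentials at which harmonically trapped, repulsive Manakov condensates support a vector solitary wave with prescribed quantum numbers. For any number of components and any distinct quantum numbers, the existence region is asymptotically the cone $\mu_1>\dots>\mu_n>\mu_1/2$. We prove a necessary condition and a sufficient condition that locate its boundary to within $O(\sqrt{\log\mu_1})$, and the states we construct are connected to the linear limit. Inside the cone we obtain the Thomas-Fermi population of every bright component. For all two-component states and the low-lying multicomponent states, we give a straight trajectory along which the state exists at every density.

## I. Introduction

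Multicomponent Bose-Einstein condensates host solitary waves with no scalar counterpart. The basic example is the dark-bright soliton, in which one component is confined by a density dip of another [1]. Three-component analogues have been observed [2], and the Manakov model, with all interaction coefficients equal, is the standard starting point for describing them.

Wang [3] constructed such waves numerically for three, four and five components, building on Ref. [4]. Each component starts in a harmonic oscillator eigenstate, and the chemical potentials move along a straight line into the Thomas-Fermi regime. The endpoint is chosen empirically, subject to $\mu_1>\dots>\mu_n$. All 29 states presented were continued successfully and were found numerically to be stable in suitable intervals. The method has since been extended to unequal dispersion coefficients and to two dimensions [5].

The analytical results known to us cover narrower settings. Xu, Kevrekidis and Kapitula [6] found the existence conditions for two components near the linear limit. Pelinovsky [7] constructed one-component excited states in the Thomas-Fermi limit. The bifurcation of a bright component from a single dark soliton was studied in Ref. [8]. Without a trap, the localized solutions of the attractive $n$-component system have recently been classified [9]. None of these works determines which endpoints a multicomponent continuation can reach.

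The purpose of this paper is to answer that question for every $n$ and all distinct quantum numbers. The ordering of the chemical potentials is not sufficient, and asymptotically exactly one further condition, $\mu_n>\mu_1/2$, is needed. The main tool is an exact restriction on the spectrum of the mean-field Hamiltonian.

Several ingredients are borrowed. The squared-eigenfunction equation and its quadratic integral are classical in the theory of the Garnier system and the KdV equation [10]. The associated constants of motion were used for the untrapped system in Refs. [9,11]. In a trap they are no longer constant, and we exploit the sign of their variation. We also use standard exponential-weight estimates [12], the Leray-Schauder theorem [13], and a smoothing device from complementarity theory [14].

Section II introduces the model and the tools, and Sec. III contains the results. Section IV concludes and lists open problems. The Appendix proves the localization estimates.

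## II. Model and methods

### A. Setup

Stationary states $\psi_j(x)e^{-i\mu_jt}$ of finite energy satisfy

$$
H\psi_j=\mu_j\psi_j,\qquad H=-\tfrac12\partial_x^2+W,\qquad W=\tfrac12x^2+\rho,\qquad \rho=\sum_{j=1}^n|\psi_j|^2. \tag{1}
$$

The eigenvalues, or *levels*, $\lambda_0<\lambda_1<\cdots$ of $H$ are simple, so the $\psi_j$ may be taken real. The normalized eigenfunction $\phi_m$ has $m$ zeros and is chosen positive near $+\infty$. It decays with its derivatives faster than any exponential, which justifies the integrations by parts below.

Given integers $k_1>\dots>k_n\ge0$, a *state* $\mathcal S_{\mathbf k}$ is a solution with $\psi_j=\sqrt{N_j}\,\phi_{k_j}$ and all $N_j>0$. No symmetry is assumed. Then $\mu_j=\lambda_{k_j}$, and we call these levels *occupied*. The linear limit is $N_j=0$, $\mu_j=\mu_j^0:=k_j+\frac12$. We write

$$
\mu=\mu_1,\qquad d_j=\mu-\mu_j,\qquad \sigma_j=\mu_j-\mu/2,\qquad \ell=\log(2+\mu).
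$$

Fix $K\ge\max(k_1,1)$. Constants $C$ depend only on $K$ and may change from line to line. Note that $n\le K+1$.

Every state satisfies

$$
\rho''\ge4(W-\mu)\rho,\qquad \rho\le\mu,\qquad \|\psi_j'\|_2^2\le2\mu_jN_j,\qquad N_j\le16\mu_j^{3/2}. \tag{2}
$$

The first inequality follows from Eq. (1), and the second from the first at a maximum of $\rho$. For the others, use $\int(\frac12\psi_j'^2+\frac12x^2\psi_j^2+\psi_j^4)\le\mu_jN_j$. At least half of $N_j$ lies in $|x|\le2\sqrt{\mu_j}$, so Cauchy-Schwarz gives $N_j^2/4\le4\mu_j^{3/2}N_j$.

### B. The spectrum of the mean-field Hamiltonian

For $z\notin\{\mu_j\}$ define

$$
P_z(x)=1+\sum_j\frac{\psi_j^2}{2(z-\mu_j)},\qquad R(x,z)=-\tfrac14PP''+\tfrac18P'^2+(W-z)P^2,
$$

where $P=P_z$. The skew operator $\mathcal M_z=-\frac14\partial_x^3+2(W-z)\partial_x+W'$ satisfies $\mathcal M_z\psi_j^2=2(\mu_j-z)(\psi_j^2)'$ and $\mathcal M_z1=x+\rho'$. Hence

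$$
\mathcal M_zP=x,\qquad \partial_xR=P\,\mathcal M_zP=xP. \tag{3}
$$

Since $R-(\frac12x^2-z)\to0$ as $x\to\pm\infty$, we can integrate Eq. (3) from either end. The results agree for all $z$, so $\int x\psi_j^2=0$ and

$$
R(0,z)=-z+\sum_j\frac{M_j}{\mu_j-z},\qquad M_j=\tfrac14\int|x|\psi_j^2 .
$$

With $D=\mu^2/4-\sum_jM_j$, this becomes

$$
(\mu-z)R(0,z)=\Big(z-\frac\mu2\Big)^2-D+\sum_{j\ge2}\frac{d_jM_j}{\mu_j-z}. \tag{4}
$$

Next, let $u$ be any solution of $Hu=zu$. The Wronskians $w_j=u\psi_j'-u'\psi_j$ obey $w_j'=2(z-\mu_j)u\psi_j$. Direct differentiation gives

$$
Q[u]:=u'^2+(2z-x^2-\rho)u^2+\sum_j\frac{w_j^2}{2(z-\mu_j)},\qquad Q[u]'=-2xu^2. \tag{5}
$$

Equation (5) also holds for $z=\mu_j$ and $u=\phi_{k_j}$. In that case $w_j=0$ and its term is omitted. For $z\notin\{\mu_j\}$, expanding the squares gives

$$
Q[u]=Pu'^2-P'uu'+\big(\tfrac12P''-2(W-z)P\big)u^2,\qquad PQ[u]=\big(Pu'-\tfrac12P'u\big)^2-2Ru^2. \tag{6}
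$$

For an eigenfunction, $Q$ vanishes at both infinities and is monotone on each half-line. Thus

$$
Q[\phi_m](x)=2\int_x^\infty y\,\phi_m^2\,dy>0\quad\text{for all }x. \tag{7}
$$

Evaluating Eq. (5) at a zero of $\phi_m$, we conclude that

$$
1+\sum_{j:\,k_j\ne m}\frac{\psi_j^2}{2(\lambda_m-\mu_j)}>0\quad\text{at every zero of }\phi_m. \tag{8}
$$

**Lemma 1.** *If $z$ is real and $R(0,z)>0$, then $R(\cdot,z)\ge0$ and $P_z$ has no multiple zero.*

*Proof.* We have $R\to+\infty$ as $|x|\to\infty$. A negative minimum would lie at some $x\neq0$, where Eq. (3) forces $P=0$. But then $R=P'^2/8\ge0$.

Now suppose $P=P'=0$ at $x_*$. Then $R(x_*)=0$, so $x_*\ne0$ and $x_*$ minimizes $R$. At this point $R'=R''=0$ and $R'''=x_*P''$, so $P''(x_*)=0$. Equation (3) then gives $P'''=-4x_*$ and $R''''=-4x_*^2<0$, which is impossible at a minimum. ∎

**Lemma 2.** *(a) We have $D\ge0$, and $z_0:=\mu/2-\sqrt D$ satisfies*

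$$
z_0<\mu_n,\qquad z_0\le\lambda_0,\qquad \sum_j\frac{\psi_j^2}{\mu_j-z_0}\le2. \tag{9}
$$

*(b) Let $\mu_{j+1}<z<\mu_j$, with $\mu_{n+1}=-\infty$. If $R(0,\cdot)>0$ on $[z,\mu_j)$, then $z$ is not a level.*

*Proof.* (a) On $z<\mu_n$, the function $\inf_xP_z$ decreases continuously from $1$ to $-\infty$. At its zero $z_*$, the function $P_{z_*}$ has a multiple zero. Lemma 1 gives $R(0,z_*)\le0$, and Eq. (4) gives $(z_*-\mu/2)^2\le D$. Hence $D\ge0$, $z_0\le z_*<\mu_n$ and $P_{z_0}\ge0$.

For $z<z_0$ we have $P>0$, and $R\ge0$ by Eq. (4) and Lemma 1. Therefore $(H-z)\sqrt P=RP^{-3/2}\ge0$. Pairing with $\phi_0$ gives $\lambda_0\ge z$.

(b) Let $x_0$ be a zero of $\psi_j$. The value $P_{z'}(x_0)$ is nonincreasing in $z'\in[z,\mu_j)$, so it is positive there by Eq. (8).

We claim that each nodal interval $I$ of $\psi_j$, including the unbounded ones, contains a point where $P_z\le0$. Otherwise $\inf_IP_{z'}$ is positive at $z'=z$ and tends to $-\infty$ as $z'\uparrow\mu_j$, so it vanishes at some $z'$ in between. Since $P_{z'}$ is positive at the ends of $I$, it has a multiple zero. This contradicts Lemma 1.

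The $k_j$ zeros of $\psi_j$ therefore lie in distinct bounded components of $\{P_z>0\}$. Suppose that $z=\lambda_m$, so that $m<k_j$. On each of these components, Eqs. (6) and (7) and Lemma 1 give

$$
\big(P\phi_m'-\tfrac12P'\phi_m\big)^2=PQ+2R\phi_m^2>0.
$$

Thus $\phi_m/\sqrt P$ is strictly monotone there. At both endpoints $P=0$, and $\phi_m\neq0$ by Eq. (8), so this quotient diverges at both ends. It must change sign. Hence $\phi_m$ has at least $k_j$ zeros, a contradiction. ∎

**Lemma 3.** *Let $\delta_m=\lambda_{m+1}-\lambda_m$ and $\bar\lambda=(\lambda_m+\lambda_{m+1})/2$. Then $w=\phi_m\phi_{m+1}'-\phi_m'\phi_{m+1}$ is positive, and*

$$
\frac1{\delta_m^2}=1+\sum_j\frac{\langle\psi_j^2\rangle}{2(\bar\lambda-\mu_j)},\qquad \langle g\rangle:=\frac{\int gw}{\int w}. \tag{10}
$$

*Proof.* Put $f=\phi_m\phi_{m+1}$. Then $w'=-2\delta_mf$ and $\mathcal M_{\bar\lambda}f=-\delta_mw/2$. The critical points of $w$ are the zeros of $f$, where $w>0$ by interlacing. Since $w$ vanishes at infinity, it is positive everywhere. Equation (3) and skewness give

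$$
\frac1{2\delta_m}\int w=\int xf=-\int P_{\bar\lambda}\,\mathcal M_{\bar\lambda}f=\frac{\delta_m}2\int P_{\bar\lambda}w.\qquad\blacksquare
$$

To use Eq. (4) we need bounds on its coefficients. They are proved in the Appendix.

**Lemma 4.** *There is $\mu_*(K)$ such that every state with $\mu\ge\mu_*$ has the following properties.*

*(i) For $m<k_1$, put $\kappa_m=\sqrt{\mu-\lambda_m}$ and $X_m=(8K\ell+1)/\kappa_m$. Then*

$$
\|\phi_m\|_1^2\le\frac{4K}{\kappa_m},\qquad \int_{|x|>X_m}|x|\phi_m^2\le\frac{C\kappa_m}{\mu^2}.
$$

*(ii) $d_jM_j\le C\ell\,\|\psi_j\|_\infty^2$.*

*(iii) $W<\mu$ for $|x|\le\sqrt\mu$.*

*(iv) $D\le C\ell$.*

Part (iv) also holds for $\mu<\mu_*$, since $D\le\mu^2/4$.

### C. Construction from the linear limit

We first solve a relaxed problem in which components are allowed to vanish. Choose a target $\vec\mu^{\,*}$ and $\theta\in\{0,1\}$. For $0\le t\le1$ let

$$
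\hat\mu_j(t)=\mu_j^0+t(\mu_j^*-\mu_j^0),\qquad \nu(t)=\theta\,t(1-t).
$$

Regard $\lambda_m$ and $\phi_m$ as functions of $\rho$, and consider

$$
\rho=\sum_jN_j\phi_{k_j}^2,\qquad N_j\ge0,\qquad \lambda_{k_j}\ge\hat\mu_j,\qquad N_j(\lambda_{k_j}-\hat\mu_j)=\nu. \tag{11}
$$

Let $Y$ be the space of pairs $(\rho,\vec N)$, with $\rho$ even, continuous and vanishing at infinity, and $\vec N\in\mathbb R^n$.

**Lemma 5.** *Problem (11) has a compact connected set of solutions in $[0,1]\times Y$ that meets both $t=0$ and $t=1$. The only solution at $t=0$ is the linear limit.*

*Proof.* Let $\Pi_\nu(s)=\frac12(s+\sqrt{s^2+4\nu})$. The equation $N=\Pi_\nu(s)$ means that $N\ge0$, $N\ge s$ and $N(N-s)=\nu$. Thus (11) is the fixed-point problem for

$$
T_t(\rho,\vec N)=\Big(\sum_j\max(N_j,0)\,\phi_{k_j}^2,\ \big(\Pi_\nu(N_j+\hat\mu_j-\lambda_{k_j})\big)_j\Big).
$$

This map is continuous because the levels are simple. It is compact because the oscillator form domain embeds compactly in $C_0(\mathbb R)$.

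The fixed points are bounded. Indeed, $N_j\ge1$ implies $\lambda_{k_j}\le\hat\mu_j+1$, so Eq. (2) bounds $N_j$. Moreover $\|\phi_m\|_\infty^2\le\sqrt{2\lambda_m}$, which gives

$$
\|\rho\|_\infty\le\sqrt{2k_1+1+2\|\rho\|_\infty}\,\sum_jN_j .
$$

For $0\le\tau\le1$, the only fixed point of $\tau T_0$ is zero. Indeed, a fixed point has $\rho\geq0$, and $N_j>0$ would give $\lambda_{k_j}>\mu_j^0$ and hence $N_j<N_j$. So $I-T_0$ has degree one.

The Leray-Schauder theorem [13] states that a compact homotopy with a bounded fixed-point set and nonzero degree has a continuum of fixed points joining $t=0$ to $t=1$. This proves the lemma. ∎

## III. Results

### A. The existence region

We call a state *connected to the linear limit* if it lies in a compact connected subset of $Y$ that consists of the linear limit and of states $\mathcal S_{\mathbf k}$.

**Theorem 1.** *For every $K$ there are constants $C_0,C_1$ such that the following holds for all $n$ and all $K\ge k_1>\dots>k_n\ge0$.*

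*(a) Every state $\mathcal S_{\mathbf k}$ satisfies*

$$
\sigma_n\ge-C_1\sqrt\ell,\qquad (\mu_j-\mu_{j+1})\big(\sigma_{j+1}+C_1\sqrt\ell\big)\ge\tfrac12(k_j-k_{j+1})\quad(j<n). \tag{12}
$$

*(b) Conversely, suppose that $\vec\mu$ satisfies*

$$
\sigma_j>0,\qquad \sigma_j^2-\sigma_{j+1}^2\ge C_0\ell\qquad(1\le j\le n,\ \ \sigma_{n+1}:=0). \tag{13}
$$

*Then a state $\mathcal S_{\mathbf k}$ with these chemical potentials exists and is connected to the linear limit.*

*Proof.* (a) The first inequality follows from Eq. (9) and Lemma 4(iv). For the second, let $k_{j+1}\le m<k_j$. Equation (9) gives

$$
\sum_{i>j}\psi_i^2\le b:=2(\sigma_{j+1}+\sqrt D).
$$

In Eq. (10), the terms with $i\le j$ are negative, while $2(\bar\lambda-\mu_i)\ge\delta_m$ for $i>j$. Hence $1\le\delta_m^2+b\,\delta_m$, so $\delta_m\ge1/(1+b)$. Summing over $m$ proves the claim.

(b) Apply Lemma 5 with $\theta=1$ and target $\vec\mu$. For $0<t<1$ we have $\nu>0$, so every solution has all $N_j>0$. It remains to show the same at $t=1$.

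Let $A=\{j:N_j>0\}$ for a solution at $t=1$. The components in $A$ form a state with $\lambda_{k_j}=\mu_j$, while $\lambda_{k_j}\ge\mu_j$ for $j\notin A$. Taking $C_0$ large forces $\mu_1$ to be large. In particular $A$ is nonempty, since otherwise $\mu_1\le k_1+\frac12$.

*The first component is present.* Let $a=\min A$, so that $\mu_a>\mu_1/2$. Apply Lemma 4(iii) to the state formed by $A$. Dirichlet bracketing on $|x|\le\sqrt{\mu_a}$ gives

$$
\mu_1\le\lambda_{k_1}\le\mu_a+\frac{\pi^2(K+1)^2}{8\mu_a}\le\mu_a+\frac C{\mu_1}.
$$

If $a>1$, Eq. (13) gives $\mu_1-\mu_a\ge\sigma_1-\sigma_2\ge C_0\ell/\mu_1$. This is a contradiction for large $C_0$, so $1\in A$.

*No other component is missing.* For large $C_0$, the state formed by $A$ has $D\le C\ell\le\sigma_n^2$. Equation (9) then gives $\psi_i^2\le4\sigma_i$, and Lemma 4(ii) gives $d_iM_i\le C\ell\sigma_i$.

Suppose $j\notin A$. Let $z$ be any point from $\lambda_{k_j}$ up to, but excluding, the next occupied level, and put $s=z-\mu/2\ge\sigma_j$. The negative terms of the sum in Eq. (4) have $i>j$. By Eq. (13), each obeys

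$$
\frac{d_iM_i}{z-\mu_i}\le\frac{C\ell\,\sigma_i(s+\sigma_i)}{s^2-\sigma_i^2}\le\frac{2Cs^2}{C_0}.
$$

Also $D\le Cs^2/C_0$. Therefore $(\mu-z)R(0,z)\ge s^2(1-C/C_0)>0$ for large $C_0$. By Lemma 2(b), $\lambda_{k_j}$ is not a level, which is absurd. ∎

Theorem 1 places the boundary of the existence region within $O(\sqrt\ell)$ of the boundary of the cone

$$
\mu_1>\mu_2>\dots>\mu_n>\mu_1/2. \tag{14}
$$

Away from the last face the agreement is much closer. When $\sigma_n$ is comparable to $\mu$, gaps $\mu_j-\mu_{j+1}$ of order $\ell/\mu$ are sufficient, and gaps of order $1/\mu$ are necessary.

The value $\mu_1/2$ is the level bound by a single dark soliton [1,8]. The theorem shows that no choice of quantum numbers or additional components changes this threshold to leading order. All endpoints chosen in Ref. [3] lie in the cone (14).

**Corollary.** *Consider the trajectory $\vec\mu=\vec\mu^{\,0}+\epsilon\vec c$ with all $c_j>0$. If $c_1\ge\dots\ge c_n>c_1/2$, then $\mathcal S_{\mathbf k}$ exists for all large $\epsilon$. If $c_n<c_1/2$, or if $c_j<c_{j+1}$ for some $j$, then it exists for no large $\epsilon$.*

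*Proof.* In the first case, $\sigma_j$ grows linearly in $\epsilon$ and $\mu_j-\mu_{j+1}\ge1$, so Eq. (13) eventually holds. In the second, Eq. (12) or the ordering eventually fails. ∎

### B. Structure in the Thomas-Fermi regime

Inside the cone, the quantum numbers determine how the particles are shared among the components.

**Theorem 2.** *Fix $\gamma>0$. Consider states $\mathcal S_{\mathbf k}$ with $\sigma_n\ge\gamma\mu$ and $\mu_j-\mu_{j+1}\ge\gamma\mu$ for $j<n$. As $\mu\to\infty$, for $2\le j\le n$,*

$$
\lambda_m=\frac\mu2+O(\sqrt\ell)\quad(m<k_n),\qquad \lambda_m=\mu_j+O(\ell/\mu)\quad(k_j\le m<k_{j-1}), \tag{15}
$$

$$
N_j=(k_{j-1}-k_j)\,\frac{\sqrt2\,(2\mu_j-\mu_1)}{\sqrt{\mu_1-\mu_j}}\,\big(1+O(1/\mu)\big). \tag{16}
$$

*The implied constants depend only on $K$ and $\gamma$.*

*Proof.* By Eq. (4), $R(0,z)>0$ for $\mu/2+\sqrt D<z<\mu_n$. Lemma 2 therefore gives $|\lambda_m-\mu/2|\le\sqrt D$ for $m<k_n$. For $\mu_j<z<\mu_{j-1}$, Lemma 4 shows that the right side of Eq. (4) is at least

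$$
\gamma^2\mu^2-C\ell-\frac{C\mu\ell}{z-\mu_j}.
$$

This is positive once $z-\mu_j$ exceeds a constant times $\ell/\mu$. Lemma 2(b) now gives Eq. (15).

Let $\Gamma$ be the circle of radius $\gamma\mu/2$ about $\mu_j$. It encloses exactly the levels $k_j\le m<k_{j-1}$ and stays at distance at least $\gamma\mu/4$ from the spectrum. For $z\in\Gamma$, the kernel of $(H-z)^{-1}$ satisfies

$$
|G(x,y)|=O\big(\mu^{-1/2}e^{-c\sqrt\mu\,|x-y|}\big)
$$

for some $c>0$. This is the Combes-Thomas bound [12]. After rescaling $x$ by $\sqrt\mu$ and $H$ by $\mu$, the resolvent is uniformly bounded from $H^{-1}$ to $H^1$, and it remains so after conjugation with a weak exponential weight.

Write $G(x,y)=u_-(x)u_+(y)$ for $x\le y$, where $u_\pm$ decay at $\pm\infty$ and $u_-'u_+-u_-u_+'=2$. By Eq. (5),

$$
Q[u_+]=2\int_x^\infty yu_+^2\,dy,\qquad Q[u_-]=-2\int_{-\infty}^xyu_-^2\,dy.
$$

Let $\beta$ be the symmetric bilinear form of $Q$ evaluated on $(u_-,u_+)$. We take the determinant of the form (6) in this basis, and we also evaluate the form on the solution with $u(x)=0$, $u'(x)=2$. The results are

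$$
\beta^2=8R+Q[u_-]Q[u_+],\qquad 4P=u_-^2Q[u_+]+u_+^2Q[u_-]-2\beta\,G(x,x).
$$

Let $X=O(\ell/\sqrt\mu)$ be the largest $X_m$ among the enclosed levels. For $|x|\le X$, the bound on $G$ gives

$$
Q[u_-]Q[u_+]=O(\ell^2\mu^{-3}),\qquad u_\mp^2Q[u_\pm]=O(\ell\mu^{-2}).
$$

Also $P=O(1)$ on $\Gamma$. Equations (3) and (4) and Lemma 4 then give $R=(z-\mu/2)^2/(\mu-z)+O(\ell^2/\mu)$. Consequently

$$
G(x,x)=\pm\frac{\sqrt{\mu-z}}{\sqrt2\,(z-\mu/2)}\,P_z(x)+O(\ell^2\mu^{-5/2}).
$$

The sign is constant on $[-X,X]\times\Gamma$, by continuity of $\beta$. Integrating around $\Gamma$ yields

$$
\sum_{k_j\le m<k_{j-1}}\phi_m^2=\pm\frac{\sqrt{d_j}}{2\sqrt2\,\sigma_j}\,\psi_j^2+O(\ell^2\mu^{-3/2}),\qquad |x|\le X.
$$

By Lemma 4(i), each of these $\phi_m^2$ has weight $O(1/\mu)$ outside $[-X,X]$. Integration in $x$ fixes the sign as positive and proves Eq. (16). ∎

The fraction in Eq. (16) is the bright population of one stationary dark-bright soliton [1]. Component $j$ thus carries the population of $k_{j-1}-k_j$ such solitons, and the remaining $k_n$ levels sit at the value for an empty dark soliton. For $\mathbf k=(10,1,0)$, the second component accounts for nine solitons and the third for one. This quantifies the heterogeneous lattice observed in Ref. [3].

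### C. Straight trajectories at all densities

For the following states, the entire straight trajectory can be controlled.

**Theorem 3.** *Suppose that $n\le2$, or that $k_1\le3$. For every $\epsilon_*>0$ there is a connected set of states $\mathcal S_{\mathbf k}$, emanating from the linear limit, whose chemical potentials fill the segment*

$$
\mu_j=k_j+\tfrac12+\epsilon,\qquad 0<\epsilon\le\epsilon_*.
$$

*Proof.* Apply Lemma 5 with $\theta=0$ along this segment, and put $s_m=\lambda_m-m-\frac12$. Then $s_{k_j}\ge\epsilon$, with equality whenever $N_j>0$. At least one component is present when $\epsilon>0$.

By Eq. (10), $\delta_m<1$ from the highest occupied level upward, and $\delta_m>1$ below the lowest one. Hence $s_m<\epsilon$ outside the range of the occupied levels. This settles $n\le2$.

Now let $k_1\le3$. A missing component must lie between two consecutive occupied levels. On that range, $s_m$ attains its maximum at an unoccupied $m\in\{1,2\}$, so

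$$
\delta_{m-1}\ge1\ge\delta_m. \tag{17}
$$

We show that this is impossible.

Put $\phi=\phi_m$, $z=\lambda_m$, $I_j=\int_{-\infty}^x\phi\psi_j$ and $B=\sum_j\psi_jI_j$. The $I_j$ decay at both ends by orthogonality. Using $w_j=2(z-\mu_j)I_j$, one finds

$$
(H-z)B=-\rho'\phi,\qquad (H-z)(\phi'-B)=-x\phi,\qquad (H-z)(x\phi)=-\phi'.
$$

Therefore, with $\omega=\lambda_a-z$,

$$
\int\phi_aB=(\omega^{-1}-\omega)\int x\phi\phi_a .
$$

For $a=m\pm1$ the last integral is positive, by the proof of Lemma 3. Thus Eq. (17) implies $\int vB\ge0$ for $v=\phi_{m+1}+\alpha\phi_{m-1}$ and every $\alpha>0$.

We choose $\alpha$ to violate this, using that $W$ is even. On $x>0$ we have $\phi_{m-1}>0$, and $\phi_{m+1}$ changes sign once. Their Wronskian vanishes at $0$ and at $\infty$, and it first rises and then falls. So $r=\phi_{m+1}/\phi_{m-1}$ is increasing on $x>0$.

Let $x_0\ge0$ be the nonnegative zero of $\phi$, and take $\alpha=-r(x_0)$, which is positive by interlacing. Then $\xi=v/\phi$ is smooth and odd. The even function $g=\phi^2\xi'$ vanishes at $x_0$ and at $\infty$, and

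$$
g'=-2\phi\,\phi_{m-1}\,(\delta_mr-\alpha\delta_{m-1}).
$$

Hence $g$ decreases on $(0,x_0)$, then increases, and finally decreases to zero. So $\xi'>0$ almost everywhere.

Finally, $\phi B=J'/2$ with $J=\sum_jI_j^2$, so

$$
\int vB=-\tfrac12\int\xi'J<0.
$$

The boundary terms vanish because $|\xi|$ increases with $|x|$, which gives $|\xi J|\le2\int_{|y|>|x|}|vB|$. This contradiction completes the proof. ∎

Theorem 3 covers every two-component state, as well as $\mathcal S_{210}$, $\mathcal S_{310}$, $\mathcal S_{320}$, $\mathcal S_{321}$ and $\mathcal S_{3210}$.

## IV. Conclusions and Future Challenges

We have shown that, for any number of components and any distinct quantum numbers, the existence region of trapped Manakov solitary waves is asymptotically the cone (14). Every point satisfying Eq. (13) is reached from the linear limit through states with all components present. Inside the cone, the differences of the quantum numbers fix the bright populations.

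These results concern existence and structure. We have not addressed uniqueness, and we have not proved the stabilization observed in Ref. [3]. The constants in Theorem 1 were not optimized, so the theorem does not certify the particular finite endpoints used there.

Two questions follow naturally. The first is to find the precise boundary inside the strip $\sigma_n=O(\sqrt\ell)$. The second is whether Theorem 3 holds for all quantum numbers. The Corollary gives existence on that trajectory for large $\epsilon$, and excluding Eq. (17) at every unoccupied level would give it for all $\epsilon>0$.

## Appendix: Proof of Lemma 4

**(i)** Write $\phi,\lambda,\kappa,X$ for $\phi_m,\lambda_m,\kappa_m,X_m$, and note that $\kappa^2\le\mu$. Let $h(x)$ be the distance from $x$ to the zeros of $\psi_1$, and put $f=\sinh(\kappa h)$.

On each of its nodal intervals, $\psi_1$ is the Dirichlet ground state of $H$. So the form of $H-\mu$ is nonnegative on functions vanishing at those zeros. Hence

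$$
\kappa^2\int f^2\phi^2\le\langle f\phi,(H-\lambda)f\phi\rangle=\tfrac12\int f'^2\phi^2=\frac{\kappa^2}2\int(1+f^2)\phi^2 .
$$

This gives $\|f\phi\|_2\le1$ and $\|f'\phi\|_2^2\le2\kappa^2$. Since $W\ge0$, the same identity gives $\|(f\phi)'\|_2^2\le2\mu$, and so $\|f\phi'\|_2^2\le8\mu$. By Cauchy-Schwarz,

$$
\|\phi\|_1^2\le2\int\operatorname{sech}^2(\kappa h)\le\frac{4K}\kappa .
$$

The set $E=\{x\in[0,X]:\kappa h\ge4\ell\}$ has measure at least $1/\kappa$, and $f\ge\mu^4/4$ on it. Therefore

$$
\|\phi\|_{L^2(E)}\le C\mu^{-4},\qquad \|\phi'\|_{L^2(E)}\le C\mu^{-7/2}.
$$

The $j$th term of the sum in Eq. (5) equals $w_j\int_{-\infty}^x\phi\psi_j$, so its modulus is at most $|w_j|\sqrt{N_j}$. With Eq. (2) we obtain

$$
\int_EQ[\phi]\le C\mu^{-7}+C\mu^{-7/2}\sum_jN_j\le C\mu^{-2}.
$$

By Eq. (7), $Q[\phi]$ decreases on $x>0$. Hence $2\int_X^\infty x\phi^2=Q[\phi](X)\le C\kappa\mu^{-2}$. The negative half-line is treated in the same way.

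**(ii)** Take $m=k_j$ with $j\ge2$. Part (i) gives $\int|x|\phi^2\le C\ell/\kappa$. From $N_j\le\|\psi_j\|_\infty\sqrt{N_j}\,\|\phi\|_1$ we also get $N_j\le4K\|\psi_j\|_\infty^2/\kappa$. Substitute both into $d_jM_j=\frac14\kappa^2N_j\int|x|\phi^2$.

**(iii)** By Eq. (2), $y=W-\mu$ satisfies $y''\ge1+4\rho y$. Suppose $y(x_1)\ge0$ with $|x_1|\le\sqrt\mu$. Move from $x_1$ in a direction in which the initial slope of $y$ is nonnegative. Then $y$ stays nonnegative.

Over a distance $\sqrt\mu/4$ we have $\rho\ge\mu-x^2/2\ge\mu/16$, so $y''\ge1+\mu y/4$. At the end of this interval,

$$
y\ge\frac4\mu\Big(\cosh\frac\mu8-1\Big).
$$

But $\rho\le\mu$ gives $y\le x^2/2\le\mu$ there. This is a contradiction for large $\mu$.

**(iv)** Put $U=\mu-W$. Let $\zeta=\min(\sqrt x,\mu^{1/4}x)$ on $[0,\sqrt\mu/2]$. Continue it linearly to zero at $x=\sqrt\mu$, and set it to zero elsewhere. Then $\zeta\le\sqrt{|x|}$ and $\int\zeta'^2\le C\ell$.

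Splitting the integral at $X_m$ and using part (i), we find

$$
\kappa_m^2\Big(\int\zeta\phi_m\Big)^2\le2\kappa_m^2X_m\|\phi_m\|_1^2+2\kappa_m^2\sqrt\mu\int_{X_m}^\infty x\phi_m^2\le C\ell .
$$

The spectral theorem for $H-\mu$ now gives

$$
\int U\zeta^2\le\tfrac12\int\zeta'^2+\sum_{m<k_1}\kappa_m^2\Big(\int\zeta\phi_m\Big)^2\le C\ell .
$$

By part (iii), $0<U\le\mu$ on $[0,\sqrt\mu]$. Also $\zeta^2=x$ on $[\mu^{-1/2},\sqrt\mu/2]$. Hence

$$
\int_0^{\sqrt\mu/2}xU\le C\ell .
$$

Part (ii) gives $\int_0^\infty x\sum_jd_j\psi_j^2\le C\mu\ell$. Averaging these two bounds, we find $x_0\in[\sqrt\mu/4,\sqrt\mu/2]$ with

$$
\mu U(x_0)+\sum_jd_j\psi_j^2(x_0)\le C\ell .
$$

Finally, consider

$$
\mathcal D(x):=\tfrac14\big(\mu-\tfrac12x^2\big)^2-\tfrac12\int_x^\infty y\rho\,dy=\tfrac14\Big(U^2+2\sum_jd_j\psi_j^2-\sum_j\psi_j'^2\Big).
$$

The two expressions agree because both have derivative $-xU/2$ and their difference vanishes at $+\infty$. The first gives $\mathcal D(0)=D$, and the second gives $\mathcal D(x_0)\le C\ell$. Therefore

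$$
D=\mathcal D(x_0)+\tfrac12\int_0^{x_0}xU\le C\ell.\qquad\blacksquare
$$
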